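\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\lig}{\mathfrak{g}}
\newcommand{\lih}{\mathfrak{h}}
\newcommand{\lik}{\mathfrak{k}}
\newcommand{\lir}{\mathfrak{r}}
\newcommand{\lis}{\mathfrak{s}}
\newcommand{\lit}{\mathfrak{t}}
\newcommand{\git}{/\!\!/}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}\,}

\begin{document}

\title{Intersection cohomology of representation spaces
via the maximal torus}
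\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Fix a simply connected compact Lie group $G$ and a closed oriented
surface of genus $g\ge 2$ with fundamental group $\pi$. Put
$$Z=\Hom(\pi,G),\qquad X=Z/G.$$
The intersection cohomology of the singular space $X$ satisfies
Poincar\'e duality, while the equivariant cohomology of $Z$ is
accessible through the work of Atiyah and Bott \cite{AB}.
Y.-H. Kiem related the two in \cite[Theorem 4.4]{Kiem}. He showed that
the $G$ action on a neighborhood $U$ of $Z$ in the extended moduli space
is \emph{balanced}, and deduced an isomorphism
$$\rho:IH^*(X)\longrightarrow V^*_U\subset H^*_G(Z)$$
onto the subspace defined by a degree bound on the fixed set of each
connected stabilizer. It turns the intersection pairing into the cup
product and commutes with the mapping class group. The aim of this paper
is to give a short proof of all these statements
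(Theorem \ref{main}).

The difficulty of Kiem's proof lies in the splitting theorem which he
quotes from \cite{Kiem2,KW}. There one blows up $X$ repeatedly until it
becomes an orbifold. A left inverse of $\rho$ is built one blow-up at a
time from the hard Lefschetz theorem for the intersection cohomology of
the exceptional fibers, and a second induction over the blow-ups
identifies the image of $\rho$. We know of no other proof that this
image is $V^*_U$. The later works \cite{Pad,BDIKP} exhibit intersection
cohomology as a summand of equivariant cohomology for large classes of
symmetric stacks. They use the decomposition theorem and describe the
complementary summand by parabolic induction.

Our proof uses no blow-ups, no hard Lefschetz or decomposition theorem,
and no complex structure on the surface. Let $T$ be a maximal torus and
$\Delta$ the product of the positive roots, scaled so that
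$\xi=\int_{G/T}\Delta\xi$ for all $\xi\in H^*_G(Z)$. A computation with
a linear torus action splits the complex of sheaves which computes
$H^*_T(Z)$. If $\xi\in V^*_U$, then $\Delta\xi$ lies in a single summand
for degree reasons. By a dimension count, integration over $G/T$ on this
summand factors through the intersection complex. This gives both the
left inverse of $\rho$ and its image at once.

In \S2 we recall the extended moduli space of L. Jeffrey \cite{J} and
find the weights of its tangent spaces by deforming to the trivial
representation. In \S3 we combine them with the local normal form
\cite{SL}. The map $\rho:IH^*(X)\to V^*_U$ is constructed in \S4. This
is the easier half of the theorem, and there we follow the idea of Kiem
and Woolf \cite{KW}, supplying the proofs. The new argument occupies \S5
and \S6, and \S7 illustrates it for $SU(2)$. No result of
\cite{Kiem,Kiem2,KW} is assumed. We do not reprove the splitting theorem
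for arbitrary weakly balanced actions.

The ingredients of \S5 and \S6 have a history. The stratification is
Kirwan's \cite{Kir} and the Euler class argument is that of \cite{AB}.
Splitting by degree bounds is the cohomological analogue of the windows
of \cite{HL,HLS}. Lerman and Tolman \cite{LT} computed the intersection
cohomology of circle quotients by moving the level of the moment map.
Multiplication by $\Delta$ comes from abelianization \cite{ES,Mar}, and
the retraction at the end of \S5 is modeled on hypertoric geometry
\cite{BD}. For symmetric quivers, a related passage to the torus appears
in \cite{RRT} and related degree bounds in \cite{JN}.

Coefficients are complex and the perversity is the middle one throughout.
Dimensions are real unless written $\dim_\cc$. A group as a superscript
denotes fixed points, and the subscript $0$ denotes the identity
component. We identify $\lig=Lie(G)$ with its dual by an invariant inner
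product.

\section{Extended moduli space}
For a small open ball $B\subset\lig$ about $0$, the part of the extended
moduli space lying over $B$ is
$$U=\{(a_1,\cdots,a_{2g})\in G^{2g}\,|\,
\textstyle\prod[a_i,a_{i+g}]\in\exp B\},$$
with $G$ acting by conjugation. We quote two facts.

\begin{theorem}\label{ext}
{\rm (1) \cite{J}} The manifold $U$ has an invariant symplectic form with
moment map $\mu=-\log\prod[a_i,a_{i+g}]$, so that $Z=\mu^{-1}(0)$.

{\rm (2) \cite[Theorem 7.2]{AMM}} For every simply connected compact Lie
group $G'$, the space $\Hom(\pi,G')$ is connected.
\end{theorem}

Choose an invariant compatible almost complex structure on $U$. The
tangent space at $\phi\in Z$ is then a unitary representation of
$K=Stab\,\phi$, which we now determine on $K_0$.

At the trivial representation the underlying real $G$-module is
$\lig^{\oplus 2g}$, so
$T_1U\oplus\overline{T_1U}\cong\lig_\cc^{\oplus 2g}$. Every irreducible
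summand of $\lig_\cc$ is self-conjugate. Hence
$T_1U\cong\lig_\cc^{\oplus g}$.

For general $\phi$, let $S$ be a maximal torus of $K_0$ and $L$ its
centralizer in $G$. Then $L$ is connected and $[L,L]$ is simply
connected. If $S'$ is the connected center of $L$, multiplication maps
$(S')^{2g}\times\Hom(\pi,[L,L])$ onto $\Hom(\pi,L)=Z^S$. So $Z^S$ is
connected, and the weights of $S$ on $TU$ are constant along it. Since
$Z^S$ contains both $\phi$ and $1$, we obtain the following.

\begin{proposition}\label{tangent}
If $\phi\in Z$ has stabilizer $K$, then
$T_\phi U\cong\lig_\cc^{\oplus g}$ as a representation of $K_0$.
\end{proposition}

Fix a maximal torus $T$ of $G$. Let $\mathcal S$ be the finite set of
subtori $S\subset T$ whose Lie algebra $\lis$ is an intersection of root
hyperplanes. It contains $1$ and $T$. Equivalently, $S\in\mathcal S$ when
$S$ is the connected center of its centralizer $L$. A point of $Z$ fixed
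by a torus is fixed by the center of the centralizer of that torus. Hence
$(T\cap Stab\,\phi)_0\in\mathcal S$ for all $\phi\in Z$.

Moreover, \emph{every $S\in\mathcal S$ equals $(Stab\,\phi)_0$ for some
$\phi\in Z$.} Indeed, like every compact connected Lie group, $L$ has a
dense subgroup generated by two elements $a_1,a_2$. As $g\ge2$, the point
$(a_1,a_2,1,\cdots,1)$ lies in $Z$, and its stabilizer is the center of
$L$.

\section{Local description}
The following theorem will be used for $G$, and its first part also for
$T$.

\begin{theorem}\label{normal}{\rm\cite{SL}}
Let $\mu$ be the moment map of a Hamiltonian action of a compact group
$G$.

{\rm (1)} Let $\phi\in\mu^{-1}(0)$ have stabilizer $K$ and symplectic
slice $\hat W$. A neighborhood of $G\phi$ is isomorphic to a neighborhood
of the zero section of $G\times_K(\lik^\perp\times\hat W)$, where
$\mu[a,\zeta,v]=Ad_a(\zeta+\mu_{\hat W}(v))$ and $\mu_{\hat W}$ is the
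quadratic moment map of $K$.

{\rm (2)} The components of the orbit type pieces stratify
$\mu^{-1}(0)/G$ by symplectic manifolds. If this space is connected, one
stratum is open and dense.
\end{theorem}

Let $\phi\in Z$ have stabilizer $K$. Since
$T_\phi U=(\lig/\lik)_\cc\oplus\hat W$, Proposition \ref{tangent} gives
\begin{equation}\label{slice}
\hat W\cong\lig_\cc^{\oplus(g-1)}\oplus\lik_\cc
\quad\text{as a representation of }K_0.
\end{equation}
Write $W_\phi$ for the orthogonal complement of $\hat W^{K_0}$ in
$\hat W$, and $N(H)$ for the normalizer in $G$ of a subgroup $H$.

\begin{definition}{\rm\cite{Kiem}}
A unitary representation is \emph{linearly balanced} if, whenever
$\beta\ne0$ is the point nearest to $0$ in the convex hull of some
weights, at least half of all the weights $\alpha$ satisfy
$\langle\alpha,\beta\rangle<\langle\beta,\beta\rangle$. The action on $U$
is \emph{balanced} if for each $\phi\in Z$ this holds for $K_0$ acting on
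$W_\phi$, and for $(N(H)\cap K_0)/H$ acting on $W_\phi^H$ whenever
$H\subset K_0$ is the identity component of the stabilizer of a point of
$Z$.
\end{definition}

By (\ref{slice}) all these representations are self-dual, so at least
half of their weights satisfy $\langle\alpha,\beta\rangle\le0$. This
settles the first assertion of Kiem's theorem.

\begin{proposition}\label{balanced}
The $G$ action on $U$ is balanced.
\end{proposition}

Next we record some dimensions. Let $X^\circ\subset X$ be the open set of
orbits with finite stabilizer. It is nonempty because $1\in\mathcal S$.
By Theorem \ref{normal} it is a dense connected symplectic orbifold, of
dimension $2d$ where $d=(g-1)\dim G$. We call the strata outside
$X^\circ$ \emph{singular}. If $[\phi]$ lies in a singular stratum $F$,
then $F$ has codimension $2n_F$, where $n_F=d-\dim_\cc\hat W^K>0$.

For a closed connected subgroup $H$ of $G$, put
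$$m_H=\dim\lig-\dim\lig^H,\qquad n_H=(g-1)m_H-\dim\lih^H.$$
When $H\subset K$, (\ref{slice}) shows that
$\dim_\cc\hat W^H=d-(g-1)m_H+\dim\lik^H$. Hence
\begin{equation}\label{count}
0\le\dim_\cc\hat W^H/\hat W^K=n_F-(g-1)m_H+\dim\lik^H.
\end{equation}
For $H=K_0$, the space $X$ is locally a finite quotient of
$\hat W^H\times(W_\phi\git H)$. Thus $n_H=\frac12\dim(W_\phi\git H)$,
which is the definition of $n_H$ in \cite{Kiem}.

\section{Truncated equivariant cohomology}
In this section we define $V^*_U$ and construct $\rho$. We work in
bounded below derived categories of sheaves. If a compact group $N$ acts
on a space $Y$ with an invariant map to some base, $\cC_N(Y)$ denotes the
derived direct image on the base of the constant sheaf of
$EN\times_NY$. Its hypercohomology is $H^*_N(Y)$. For now the base is
$X$.

Suppose $N$ is connected and a closed connected normal subgroup $H$ acts
trivially on $Y$. Orthogonal projection $Lie(N)\to\lih$ makes
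$H^*_H=H^*(BH)$ a subring of $H^*_N$. By the Leray-Hirsch theorem, cup
product gives
\begin{equation}\label{kunneth}
\cC_N(Y)\cong\cC_{N/H}(Y)\otimes H^*_H,
\end{equation}
compatibly with shrinking $Y$ or $N$.

\begin{definition}{\rm\cite{Kiem}}
A class in $H^*_G(Z)$ belongs to $V^*_U$ if, for each nontrivial $H$
which is the identity component of the stabilizer of a point of $Z$, its
restriction to $H^*_{N(H)_0}(Z^H)$ lies in
$H^*_{N(H)_0/H}(Z^H)\otimes H_H^{<n_H}$.
\end{definition}

Let $i_F$ be the inclusion of a singular stratum. We say that a complex
$\cM$ on $X$ satisfies
\begin{center}
\begin{tabular}{ll}
\emph{support} & if $\cH^k(i_F^*\cM)=0$ for $k\ge n_F$,\\
\emph{cosupport} & if $\cH^k(i_F^!\cM)=0$ for $k\le n_F$,\\
\emph{weak cosupport} & if $\cH^k(i_F^!\cM)=0$ for $k<n_F$,
\end{tabular}
\end{center}
for all singular strata $F$. The intersection complex $\IC$ is the
constant sheaf on $X^\circ$ and satisfies support and cosupport
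\cite{GM}.

Add the singular strata to $X^\circ$ one by one, in order of decreasing
dimension. When $F$ is added, with open complement $j$, two complexes
give an exact sequence
\begin{multline*}
\Hom(i_F^*\cM,i_F^!\cN)\to\Hom(\cM,\cN)\\
\to\Hom(j^*\cM,j^*\cN)\to\Hom(i_F^*\cM,i_F^!\cN[1]).
\end{multline*}
There is no nonzero morphism from a complex in degrees $<n_F$ to one in
degrees $\ge n_F$. This proves the following standard fact.

\begin{proposition}\label{extend}
Let $\cM$ satisfy support. Then restriction
$$\Hom(\cM,\cN)\to\Hom(\cM|_{X^\circ},\cN|_{X^\circ})$$
is injective if $\cN$ satisfies weak cosupport, and bijective if $\cN$
satisfies cosupport.
\end{proposition}

To check cosupport we recall some classical facts on linear actions.

\begin{theorem}\label{linear}{\rm\cite{KN,MFK,Nee}}
Let a compact connected group $J$ act unitarily on $W$. Let $D$ be the
zero set of the quadratic moment map and
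$W_{nil}=\{w\,|\,0\in\overline{J_\cc w}\}$ the null cone, a closed
algebraic subset.

{\rm (1)} Points of $D$ have closed $J_\cc$ orbits, and there is a
continuous retraction $W\to D$ which sends each $w$ into
$\overline{J_\cc w}$.

{\rm (2)} $W_{nil}$ is the union of the finitely many sets $J_\cc W_+$,
where $W_+$ is the sum of the positive weight spaces of a one-parameter
subgroup of a fixed maximal torus.
\end{theorem}

By (1), the pair $(D,D-0)$ is a retract of $(W,W-W_{nil})$, whose
cohomology vanishes below the codimension of $W_{nil}$. Suppose $W$ is
self-dual. Each $W_+$ then has at most half the dimension of $W$, and it
is preserved by a Borel subgroup. So
$\dim W_{nil}\le\dim_\cc W+\dim J-\rk J$, and
\begin{equation}\label{cone}
H^k(D,D-0)=0\quad\text{for }k<\dim_\cc W-\dim J+\rk J.
\end{equation}

Now let $H$ be a closed connected subgroup of $G$, and let $\phi\in Z^H$
lie over a singular stratum $F$, with stabilizer $K$. Take for $J$ the
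connected centralizer of $H$ in $K$, whose Lie algebra is $\lik^H$. Take
for $W$ the orthogonal complement of $\hat W^K$ in $\hat W^H$. It is
self-dual by (\ref{slice}), and $\mu_{\hat W}$ maps it into $\lik^H$. By
Theorem \ref{normal}, $Z^H$ is near $\phi$ the product of a Euclidean
space with $D$, and the points over $F$ correspond to $0\in D$. So by
(\ref{count}) and (\ref{cone}), the local cohomology sheaves of $Z^H$
along the preimage of $F$ vanish in degrees less than
\begin{equation}\label{bound}
n_F-(g-1)m_H+\rk J.
\end{equation}
This number is at least $n_F-n_H$, because $\lik^H$ contains the center
$\lih^H$ of $\lih$. For $H=1$ it is at least $n_F+1$, because
$J=K_0\ne1$.

The same two vanishing ranges hold for the relative cohomology of the
preimages in $Z^H$ of $(O,O-F)$, for any open $O\subset X$ in which
$O\cap F$ is closed. By the Serre spectral sequence they also hold
equivariantly. Therefore $\cC_G(Z)$ satisfies cosupport, and
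$$\mathcal B_H=\cC_{N(H)_0/H}(Z^H)\otimes H_H^{\ge n_H}$$
satisfies weak cosupport.

Over $X^\circ$ the complex $\cC_G(Z)$ is the constant sheaf, and
$\mathcal B_H$ is zero for $H\ne1$. By Proposition \ref{extend}, the
identity over $X^\circ$ extends uniquely to a morphism
$\IC\to\cC_G(Z)$, and every morphism $\IC\to\mathcal B_H$ with $H\neq 1$
vanishes. But $V^*_U$ is the common kernel, in hypercohomology, of the
morphisms $\cC_G(Z)\to\mathcal B_H$ given by restriction and
(\ref{kunneth}). We have proved the following.

\begin{proposition}\label{rho}
The complex $\cC_G(Z)$ satisfies cosupport. There is a unique morphism
$\rho:\IC\to\cC_G(Z)$ which is the identity over $X^\circ$, and
$\rho(IH^*(X))\subset V^*_U$.
\end{proposition}

\section{Maximal torus action}
In this section we split $\cC_T(Z)$, as a complex on $Z/T$, into summands
indexed by $\mathcal S$.

Let $\nu:U\to\lit$ be the orthogonal projection of $\mu$. Choose
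$\epsilon\in\lit$ whose orthogonal projections $\beta_S\in\lis$, for
$S\in\mathcal S$, are all distinct. This excludes only finitely many
proper subspaces. Regard the roots as vectors in $\lit$. Then
\begin{equation}\label{generic}
\text{a root $\alpha$ orthogonal to $\beta_S$ is orthogonal to $\lis$,}
\end{equation}
since $\epsilon$ has the same projection to $\lis\cap\alpha^\perp$ as to
$\lis$. Put
$$C_S=\{x\in U^S\,|\,\nu(x)\in\rr_{>0}\cdot(\epsilon-\beta_S)\},\qquad
e_S=\prod_{\langle\alpha,\beta_S\rangle>0}(\alpha|_\lis)^g\in H^*_S.$$
By (\ref{generic}), $e_S$ has cohomological degree $gm_S$. Fix a degree
preserving linear projection of $H^*_S$ onto the ideal $e_SH^*_S$. On
$U/T$ we get morphisms
$$\cC_T(U)\to\cC_T(U^S)\to\cC_T(C_S)=\cC_{T/S}(C_S)\otimes H^*_S
\to\cC_{T/S}(C_S)\otimes e_SH^*_S.$$
Restrict these complexes to $Z/T$. The first two become $\cC_T(Z)$ and
$\cC_T(Z^S)$, as their stalks are the equivariant cohomology groups of
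orbits. Call the last one $\cQ_S$. Its stalks record the part of $C_S$
near a given orbit in $Z$. We obtain
$$\theta=(\theta_S):\cC_T(Z)\to\bigoplus_{S\in\mathcal S}\cQ_S,$$
and we will show on stalks that $\theta$ is an isomorphism.

\medskip
We first describe the stalks. Let $\phi\in Z$, let
$\Gamma=T\cap Stab\,\phi$, and let $R=\Gamma_0\in\mathcal S$ have Lie
algebra $\lir$. The normal form for $T$ at $\phi$ is
$$T\times_\Gamma(\lir^\perp\times E),\qquad
\nu=\zeta+\nu_E(z),\qquad \nu_E(z)=\sum_j|z_j|^2w_j,$$
where $\lir^\perp$ is taken in $\lit$, the suitably scaled coordinates
$z_j$ diagonalize $\Gamma$, and the $w_j\in\lir$ are the weights. By
Proposition \ref{tangent}, the nonzero weights are the nonzero
projections of the roots to $\lir$, each root contributing $g$ times.
They form $gm_R/2$ opposite pairs.

The set $C_S$ misses this model unless $S\subset R$. In that case put
$$\gamma_S=\beta_R-\beta_S\in\lir\cap\lis^\perp,\qquad
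c_S=E^S\cap\nu_E^{-1}(\gamma_S).$$
Then $C_S$ is given by $z\in E^S$, $\zeta=t(\epsilon-\beta_R)$ and
$\nu_E(z)=t\gamma_S$ for some $t>0$. The scaling
$(\zeta,z)\mapsto(t\zeta,\sqrt t\,z)$ preserves $C_S$, so cutting the
model down to $|\zeta|+|z|^2<\delta$ does not change its equivariant
cohomology. The scaling also identifies $C_S$ with
$\rr_{>0}\times(T\times_\Gamma c_S)$ if $S\ne T$, while $C_T=c_T$. So
the stalk of $\theta$ is the map
\begin{equation}\label{stalk}
H^*_\Gamma(E)\to\bigoplus_{S\subset R}
H^*_{\Gamma/S}(c_S)\otimes e_SH^*_S
\end{equation}
given by restriction and projection.

\medskip
Next we stratify $E$. For $z\in E$ let $\sigma(z)$ be the convex cone
generated by the $w_j$ with $z_j\ne0$, and let $p(z)$ be its nearest
point to $\beta_R$. Among the points of $\sigma(z)$ it is characterized
by the condition that $\beta=\beta_R-p(z)$ is orthogonal to $p(z)$ and
nonpositive on $\sigma(z)$. In particular $p(z)$ is a combination of
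weights orthogonal to $\beta$. Let $\lis\subset\lir$ be cut out by the
roots orthogonal to $\beta$. Then $\beta\in\lis$ and $p(z)\perp\lis$, so
$\beta=\beta_S$. Hence $E$ is the disjoint union of the sets
$$E_S=\{z\,|\,p(z)=\gamma_S\},\qquad S\in\mathcal S,\ S\subset R.$$
Write $E=E^S\oplus E^-\oplus E^+$ according to the sign of
$\langle w_j,\beta_S\rangle$, using (\ref{generic}). The characterization
of $p(z)$ shows that
$$E_S=O_S\times E^-,\qquad O_S=\{z\in E^S\,|\,\gamma_S\in\sigma(z)\}.$$
A small change of $z$ can only enlarge $\sigma(z)$. So $O_S$ is open in
$E^S$, and $E_S$ is a submanifold with normal bundle $E_S\times E^+$.
Also, such a change either keeps $p(z)$ or moves it strictly closer to
$\beta_R$. So if we order the strata by increasing $|\beta_S|$, every
initial union of strata is open.

The stratum $E_S$ deformation retracts equivariantly onto $c_S$. To see
this, note that
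\begin{equation}\label{span}
\text{weights of $E^S$ whose span contains $\gamma_S$ must span
$\lir\cap\lis^\perp$.}
\end{equation}
Indeed, their orthogonal complement in $\lir$ is the Lie algebra of some
$S'\supset S$ in $\mathcal S$, and projecting $\gamma_S$ to it gives
$\beta_{S'}-\beta_S=0$. Thus for $z\in O_S$ the point $\gamma_S$ is
interior to $\sigma(z)$ in $\lir\cap\lis^\perp$, and
$$y\mapsto\sum_j|z_j|^2e^{2\langle w_j,y\rangle}
-2\langle\gamma_S,y\rangle$$
is a proper function on $\lir\cap\lis^\perp$ with positive definite
Hessian. Its unique critical point $y(z)$ depends smoothly on $z$, and
$z_j\mapsto e^{t\langle w_j,y(z)\rangle}z_j$, $0\le t\le1$, retracts
$O_S$ onto $c_S$.

\medskip
Now let $E'$ be the union of the strata preceding $E_S$. We have the
Gysin sequence
$$\cdots\to H_\Gamma^{*-gm_S}(c_S)\to H^*_\Gamma(E'\cup E_S)
\to H^*_\Gamma(E')\to\cdots.$$
The first map, followed by restriction to $c_S$, is multiplication by the
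Euler class of $E^+$ on
$H^*_\Gamma(c_S)=H^*_{\Gamma/S}(c_S)\otimes H^*_S$. Up to a nonzero
constant, this class is $1\otimes e_S$ plus terms of positive degree in
the first factor. Filtering by that degree, we see that the further
composite with the projection to $H^*_{\Gamma/S}(c_S)\otimes e_SH^*_S$ is
bijective. So the Gysin sequence breaks into split short exact sequences,
and restriction and projection give
$$H^*_\Gamma(E'\cup E_S)\cong H^*_\Gamma(E')\oplus
\big(H^*_{\Gamma/S}(c_S)\otimes e_SH^*_S\big).$$
Adding the strata in turn, we conclude that (\ref{stalk}) is an
isomorphism.

\medskip
Finally we bound the stalk $H^*_\Gamma(c_1)$ of the summand $\cQ_1$
belonging to the trivial torus. By (\ref{span}), $\Gamma$ has finite
stabilizers on $c_1$, so this stalk is $H^*(c_1/\Gamma)$. Shrink the
coordinates of weight zero to $0$. In each pair of coordinates of
opposite weights, decrease the two squared moduli by the same amount,
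keeping the arguments, until one of them vanishes. This preserves
$\nu_E$, and it is an equivariant deformation retraction of $c_1$ onto a
semialgebraic set whose points have at most $gm_R/2$ nonzero coordinates.
By (\ref{span}), the points of $c_1/\Gamma$ with a prescribed set of $k$
nonzero coordinates form a manifold of dimension $2k-2\dim R$, if there
are any. Altogether, we have shown the following.

\begin{proposition}\label{torus}
The morphism $\theta:\cC_T(Z)\to\bigoplus_{S\in\mathcal S}\cQ_S$ is an
isomorphism. If $R=(T\cap Stab\,\phi)_0$, the stalk cohomology of $\cQ_1$
at $T\phi$ vanishes in degrees greater than $gm_R-2\dim R$.
\end{proposition}

\section{The splitting theorem}
We now return to $X$ and prove that $\rho$ is injective with image
$V^*_U$. Let $\ell=\dim G/T$, let $f:Z/T\to X$ be the projection, and put
$$\cP=Rf_*\cQ_1[\ell].$$

We claim that $\cP$ satisfies support. As $f$ is proper, we must show
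that the hypercohomology of $\cQ_1$ on the fiber over a point of a
singular stratum $F$ vanishes in degrees $\ge\ell+n_F$. This fiber is the
quotient of a $G$ orbit by $T$. Divide it into finitely many connected
manifolds according to the stabilizer in $T$. Consider the piece through
a point $\phi$ with stabilizer $K$, and let $R=(T\cap K)_0$. Its
dimension is at most
$$\dim(\lig/\lik)^R-\dim T/R=\ell-m_R-\dim\lik^R+\dim R.$$
By Proposition \ref{torus}, the compactly supported hypercohomology of
$\cQ_1$ on this piece vanishes above degree
$$\ell+(g-1)m_R-\dim\lik^R-\dim R.$$
If $R\ne1$, this is less than $\ell+n_F$ by (\ref{count}). If $R=1$, it
is at most $\ell$, and $n_F>0$. The claim follows.

The map $EG\times_TZ\to EG\times_GZ$ is an oriented bundle with fiber
$G/T$. The product of the positive roots restricts to the Euler class of
the fiber, which is nonzero. So it has a multiple $\Delta\in H^\ell_T$
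with $\int_{G/T}\Delta=1$. Define morphisms
\begin{align*}
a&:\ \cC_G(Z)\xrightarrow{\ \Delta\ }Rf_*\cC_T(Z)[\ell]
\xrightarrow{\ \theta_1\ }\cP,\\
b&:\ \cP\xrightarrow{\ \theta^{-1}\ }Rf_*\cC_T(Z)[\ell]
\xrightarrow{\ \int_{G/T}\ }\cC_G(Z).
\end{align*}

Let $\xi\in V^*_U$ and $1\ne S\in\mathcal S$. By \S2, $S$ is one of the
groups in the definition of $V^*_U$. So the restriction of $\xi$ to
$H^*_{T/S}(Z^S)\otimes H^*_S$ has degree less than $n_S\le(g-1)m_S$ in
the second factor. The degree of $\Delta$ in that factor is at most
$m_S$, since $m_S/2$ positive roots are nonzero on $\lis$. Hence the
degree of $\Delta\xi$ in that factor is less than $gm_S=\deg e_S$, and
$\theta_S(\Delta\xi)=0$. Thus $\Delta\xi$ lies in the summand $\cQ_1$,
and
\begin{equation}\label{fixed}
ba(\xi)=\int_{G/T}\Delta\xi=\xi\qquad\text{for all }\xi\in V^*_U.
\end{equation}
Taking $\xi=\rho(1)=1$, we see that $ba$ is the identity of the constant
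sheaf over $X^\circ$.

Now apply Proposition \ref{extend} three times. Since $\cP$ satisfies
support, $b|_{X^\circ}$ extends to a morphism $b':\cP\to\IC$. The
equations
$$\rho b'=b,\qquad b'a\rho=\mathrm{id}_{\IC}$$
hold over $X^\circ$, and hence over $X$. The second shows that $\rho$ is
injective on $IH^*(X)$. The first and (\ref{fixed}) give
$\xi=\rho(b'a\xi)$ for every $\xi\in V^*_U$. Together with Proposition
\ref{rho}, this proves that $\rho(IH^*(X))=V^*_U$.

It remains to treat the pairing and the mapping class group. Let
$\tau^\circ\in H^{2d}_c(X^\circ)$ be the generator of integral $1$. Its
image $\tau\in IH^{2d}(X)$ is the fundamental class. On a singular
stratum $F$, which has dimension $2d-2n_F$, the stalks of
$\IC\otimes\IC$ lie in degrees $\le2n_F-2$. So
$H^{2d}(X-X^\circ,\IC\otimes\IC)=0$. If $\alpha,\beta\in IH^*(X)$ have
complementary degrees, it follows that
$\alpha\otimes\beta\in H^{2d}(X,\IC\otimes\IC)$ is the image of
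$t\tau^\circ$ for some $t\in\cc$. The intersection pairing is induced by
a morphism from $\IC\otimes\IC$ to the shifted dualizing complex which is
multiplication over $X^\circ$ \cite[\S5]{GM}. Hence
$t=\langle\alpha,\beta\rangle$. The morphism
$\rho\cup\rho:\IC\otimes\IC\to\cC_G(Z)$ is also multiplication over
$X^\circ$. Hence $\rho(\alpha)\cup\rho(\beta)=t\rho(\tau)$.

An automorphism of $\pi$ acts on $Z$ by a $G$-equivariant homeomorphism.
It therefore acts on $\IC$ and on $\cC_G(Z)$, and it commutes with $\rho$
by the uniqueness in Proposition \ref{rho}. With Proposition
\ref{balanced}, this completes the proof of Kiem's theorem.

\begin{theorem}\label{main}
Let $G$ be a simply connected compact Lie group and let $g\ge2$. The $G$
action on $U$ is balanced, and $\rho$ is an isomorphism
$$IH^*(X)\cong V^*_U\subset H^*_G(\Hom(\pi,G)).$$
It is equivariant for the mapping class group of the punctured surface,
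and
$$\rho(\alpha)\cup\rho(\beta)=\langle\alpha,\beta\rangle\rho(\tau)$$
whenever $\deg\alpha+\deg\beta=\dim X$.
\end{theorem}

\section{$SU(2)$ case}
For $G=SU(2)$, Proposition \ref{torus} also yields the Betti numbers,
without knowledge of the ring $H^*_G(Z)$. Here $\mathcal S=\{1,T\}$,
$H^*_T=\cc[u]$ and $C_T=Z^T=T^{2g}$. Up to constants, $\Delta=u$ and
$e_T=u^g$. So restriction and projection give a surjection
$$\theta_T:H^*_T(Z)\to H^*(T^{2g})\otimes u^g\cc[u].$$
It commutes with the Weyl group $\zz/2$, which acts by $-1$ on $u$ and on
$H^1(T^{2g})$. The anti-invariant part of $H^*_T(Z)$ is $uH^*_G(Z)$.
Dividing by $u$, we get a surjection
$$H^*_G(Z)\to[H^*(T^{2g})\otimes u^{g-1}\cc[u]]^{\zz/2}.$$
Since $n_T=2g-3$, its kernel is cut out by the truncation condition for
$T$. This condition implies the one for $G$, because $Z^G\subset Z^T$ and
$n_G=3g-3>n_T$. So the kernel is $V^*_U$, and Theorem \ref{main} recovers
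the following formula for the Poincar\'e series.

\begin{proposition}{\rm\cite[Proposition 5.2]{Kiem}}
For $G=SU(2)$,
$$IP_t(X)=P_t^G(Z)-\frac{t^{2g-2}}2\left(\frac{(1+t)^{2g}}{1-t^2}
+(-1)^{g-1}\frac{(1-t)^{2g}}{1+t^2}\right).$$
\end{proposition}

\end{document}
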